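# Spectral quantization of ancient cylindrical flows with the optimal exponential rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Haslhofer described ancient bubble-sheet flows in $\mathbb R^4$ with error $o(|\tau|^{-1})$. Bamler and Lai reached every polynomial order, in all dimensions, on balls of radius $O(\sqrt{\log|\tau|})$. We give a recursively computable expansion that is valid up to radius $\sqrt{(2-\delta)|\tau|}$ and has error $O(e^{-(1/2-\delta)|\tau|})$ on compact sets. The constants $2$ and $1/2$ are optimal. We also find the next two terms in the widths of ancient ovals.

## 1. Introduction

Let $k,m\ge1$, and let $M_t\subset\mathbb R^k_y\times\mathbb R^{m+1}_x$ be an ancient unit-regular integral Brakke flow whose tangent flow at $-\infty$ is $\mathbb R^k\times S^m(\sqrt{2m|t|})$, with multiplicity one. The flows in [DH1] are the noncollapsed ones with $(k,m)=(2,1)$.

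We use two known theorems.

* **[BL2, Theorem 1.2].** Before extinction, the flow is smooth, convex, and rotationally symmetric about an axis parallel to $\mathbb R^k$. We take this axis to be $\{x=0\}$. Then $e^{\tau/2}M_{-e^{-\tau}}$ bounds a convex set
$$\mathcal K_\tau=\{|x|^2\le 2m\,w(y,\tau)\},$$
and $\sqrt w$ is concave. The profile function of [DH1] is $u=\sqrt{2m}(\sqrt w-1)$.

* **Spectral quantization** ([DH1, DH2] in $\mathbb R^4$, [DZ] in general). There is a constant orthogonal projection $P$ of $\mathbb R^k$, of some rank $\ell$, such that as $\tau\to-\infty$
$$w=w_*+o(|\tau|^{-1})\ \text{ in }C^\infty_{\rm loc},\qquad w_*:=1-\frac{|Py|^2-2\ell}{2|\tau|}.\tag{1}$$

If $\ell=0$, then $w=1+O(e^{-|\tau|/2})$ on compact sets (see [BL1, CH]). We therefore assume $\ell\ge1$.

### Best previous results

The strongest refinement of (1) is due to Bamler and Lai [BL1]. They expand the flow with error $O(|\tau|^{-A})$ on balls of radius $A\sqrt{\log|\tau|}$, for every $A$, in terms of a matrix invariant $\mathsf Q$. In [BL2] they classify the flows and show that two flows with the same $\mathsf Q$ are exponentially close. That result compares two flows, but does not compute either one beyond polynomial order.

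For ovals ($\ell=k$), the leading term of the profile at scale $|y|\sim\sqrt{|\tau|}$ is known, as is the tip distance $(1+o(1))\sqrt{2|t|\log|t|}$ [ADS1, DH1, DZ]. Angenent [A] derived formal matched expansions for symmetric ovals.

### New results

Define $\gamma$, the large number $s=s(\tau)$, and $z\in\operatorname{ran}P\cong\mathbb R^\ell$ by
$$\gamma=\ell+4-m,\qquad s-\gamma\log(s+\gamma)=|\tau|,\qquad z=\frac{Py}{\sqrt{2s}}.$$
Thus $s=|\tau|+\gamma\log|\tau|+o(1)$. For a symmetric matrix $B=PBP$, put
$$W_0=1-|z|^2,\qquad W_1=\ell+|z|^2\log(1-|z|^2)+z^\top Bz.\tag{2}$$
The recursion (7) below determines functions $W_2,W_3,\dots$ on $\{|z|<1\}$ that depend only on $\ell,m,B$.

**Theorem A.** Each flow has a unique $B$ with the following property. For every $\rho\in(0,1)$ there are $C$ and $\tau_0$ such that
$$\Big|\,w(y,\tau)-\sum_{0\le j\le\Lambda}W_j(z)\,s^{-j}\Big|\le Ce^{-\Lambda},\qquad \Lambda:=\frac{\rho|\tau|}{2}-\frac{|y|^2}{4},\tag{3}$$
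whenever $\tau\le\tau_0$ and $|y|^2\le2\rho|\tau|$. Uniformly on the same region, for each fixed $N$,
$$w=\sum_{j=0}^NW_j(z)s^{-j}+O(|\tau|^{-N-1}).\tag{4}$$

The exponential rate is optimal. If $(P,B)$ occurs and $\rho>1$, then no single function approximates all flows with data $(P,B)$ to within $O(e^{-\rho|\tau|/2})$ on compact sets.

For the second theorem, let $\beta$ be the profile of the bowl soliton:
$$\frac{\beta''}{1+\beta'^2}+\frac{m\beta'}{\xi}=1,\qquad\beta(0)=\beta'(0)=0.$$
By [CSS, Lemma 2.1], $\beta'=\xi/m-1/\xi+O(\xi^{-2})$. Hence $\beta=\xi^2/(2m)-\log\xi+c_m+o(1)$ for a constant $c_m$.

**Theorem B.** Suppose $\ell=k$. For $\vartheta\in S^{k-1}$, let $d(\vartheta,t)>0$ be defined by $(d\,\vartheta,0)\in M_t$. Then, uniformly in $\vartheta$ as $t\to-\infty$,
$$\frac{d(\vartheta,t)^2}{2|t|}=\log|t|+(k+3-m)\log\log|t|+\vartheta^\top B\vartheta+c_*+o(1),$$
where $c_*=k+2c_m-\log m$.

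So $B$ can be read off from the widths of the oval. Theorem B also shows that the region in Theorem A cannot in general be extended to any $\rho>1$. Both theorems are new already in $\mathbb R^4$. We make no claim about the endpoint $\rho=1$.

**Method.** We prove a factorial bound on $W_j$ with an explicit constant, truncate the series near the least term of that bound, and compare with the flow in $L^2(e^{-\kappa|y|^2})$. Taking $\kappa$ near $1/2$, in place of the usual $1/4$, gives the optimal rate. Nagumo-type norms and the passage from factorial bounds to exponentially accurate approximate solutions are classical in singular perturbation theory [CRSS]. Static inner barriers and the form of our linear estimate follow [ADS1, ADS2]. The removal of a matrix mode of size $\tau^{-2}$ is modelled on [FZ].

**The equation.** The radius $r=\sqrt{2mw}$ satisfies
$$r_\tau=\Big(\delta_{ij}-\frac{r_ir_j}{1+|\nabla r|^2}\Big)r_{ij}-\frac{y\cdot\nabla r}2+\frac r2-\frac mr.$$
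With $L=\Delta-\frac12y\cdot\nabla+1$, this becomes
$$w_\tau=\mathcal F[w]:=L(w-1)-\mathcal N[w],\qquad \mathcal N[w]=\frac{|\nabla w|^2+m\nabla^2w(\nabla w,\nabla w)}{2w+m|\nabla w|^2}.\tag{5}$$
We write $\langle y\rangle=1+|y|$. Constants may depend on the flow and on fixed parameters, and $\tau$ is always sufficiently negative.

## 2. The formal solution

Put $\varepsilon=1/s$, $q=|z|^2$, $E=\frac12z\cdot\nabla_z$ and $D=E+\varepsilon\partial_\varepsilon$. Since $ds/d\tau=-(1+\gamma\varepsilon)$, substituting $w=W(z,\varepsilon)$ turns $w_\tau-\mathcal F[w]$ into
$$\mathcal G(W)=(E-1)W+1-\varepsilon\big(\tfrac12\Delta W-\varepsilon\partial_\varepsilon W+R\big),\tag{6}$$
where derivatives are in $z$ and
$$R=-EW-\gamma\varepsilon DW-\frac{|\nabla W|^2+\frac m2\varepsilon\nabla^2W(\nabla W,\nabla W)}{4W+m\varepsilon|\nabla W|^2}.$$
Write $W=\sum W_j\varepsilon^j$ and $R=\sum R_j\varepsilon^j$. Then $R_j$ depends only on $W_0,\dots,W_j$. With $W_0=1-q$, the equation $\mathcal G(W)=0$ reads
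$$(E-1)W_{j+1}=\tfrac12\Delta W_j-jW_j+R_j\qquad(j\ge0).\tag{7}$$

**Proposition 1.** Given (2), the system (7) has a unique solution in even power series. These define smooth functions on $\{|z|<1\}$. For every $\rho<1$ and $a\ge0$ there is $C$ such that
$$|\nabla^aW_j(z)|\le C\,j!\Big(\frac{2}{\rho-|z|^2}\Big)^j\qquad(j\ge0,\ |z|^2<\rho).\tag{8}$$

*Proof.* **Step 1: solvability.** On homogeneous polynomials of degree $2p$, the operator $E-1$ is multiplication by $p-1$. So (7) is solvable exactly when its right side has no quadratic part, and it then determines $W_{j+1}$ up to a quadratic form.

For $j=0$ the right side is $-\ell-q^2/(1-q)$, which gives (2).

For $j\ge1$, adding a quadratic form $b$ to $W_j$ changes the quadratic part of the right side by $-jb-b+2b=(1-j)b$. For $j=1$ that quadratic part is therefore independent of $B$. Taking $B=0$, so that $W_1=\ell-q^2+O(q^3)$, we find that it equals
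$$-(2\ell+4)q+\gamma q+(m+\ell)q=0.$$
For $j\ge2$, solvability uniquely fixes the quadratic part of $W_j$.

**Step 2: norms.** For a homogeneous polynomial $f$ of degree $d$, set
$$\|f\|=c_0\|(1-\Delta_S)^{\ell/2}f\|_{L^2(S^{\ell-1})}.$$
Choose $c_0$ so that $\|fg\|\le\|f\|\|g\|$ and $\sup_{S^{\ell-1}}|f|\le\|f\|$. On the sphere, $\Delta f=(d(d+\ell-2)+\Delta_S)f$, and $f$ contains only harmonics of degree at most $d$. Hence
$$\|\Delta f\|\le d(d+\ell-2)\|f\|,\qquad\|\partial_if\|\le Cd\|f\|.\tag{9}$$
For $\ell=1$, read $\Delta_S=0$.

For $f=\sum f_j\varepsilon^j$, let $f_{j,p}$ be the part of $f_j$ of degree $2p$. Induction using (7) and (9) shows that $\sum_p\|W_{j,p}\|r^p<\infty$ for all $j$ and all $r<1$.

Fix $r<1$ and $\lambda>2/r$. For a real parameter $\mu\ge1$ and an integer $J\ge 1$, define
$$\omega(p,j)=\frac{r^p}{\binom{p+j}{j}\lambda^j(\mu+1)\cdots(\mu+j)},\qquad [f]=\sum_{j\le J}\sum_p\omega(p,j)\|f_{j,p}\|.$$
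All constants in Steps 2 and 3 are independent of $\mu$ and $J$. Vandermonde's identity gives $\omega(p+p',j+j')\le\omega(p,j)\omega(p',j')$. Also,
$$p\,\omega(p-1,j)=\frac{p+j}{r}\,\omega(p,j),\qquad \omega(p,j+1)=\frac{(j+1)\,\omega(p,j)}{\lambda(p+j+1)(\mu+j+1)}.\tag{10}$$
Together with (9), these give, term by term,
$$[fg]\le[f][g],\qquad[\varepsilon f]\le[f]/\mu,\qquad[\varepsilon Ef]\le[f],$$
$$[\nabla f\cdot\nabla g]\le C[Ef][Dg],\qquad[\varepsilon\nabla^2f(\nabla g,\nabla h)]\le C[\varepsilon E^2f][Dg][Dh].$$

**Step 3: a bound independent of $J$.** Put $\tilde\omega(p,j)=(\mu+j)\omega(p,j)$ and
$$X_p=\sum_{j=1}^J\tilde\omega(p,j)\|W_{j,p}\|,\qquad S=\sum_p(1+p)X_p.$$
We claim that there is $C_*$ such that, for every $K$ and all $\mu\ge\mu(K)$,
$$S\le K\quad\Longrightarrow\quad S\le C_*.\tag{11}$$

Suppose $S\le K$, and let $V=W-W_0$. Then $[V]+[EV]\le K/\mu$ and $[DV]\le K$. By Step 2, the numerator and denominator of the fraction in $R$ differ from $4q$ and $4(1-q)$ by $O_K(1/\mu)$. The norm of $(1-q)^{-1}$ is independent of $\mu$. So for $\mu\ge\mu(K)$ a Neumann series gives
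$$[R-R_0]\le C_K/\mu\le1.\tag{12}$$

For $p\neq1$, (7) and (9) imply
$$|p-1|\,\|W_{j+1,p}\|\le(p+1)(2p+\ell)\|W_{j,p+1}\|+j\|W_{j,p}\|+\|R_{j,p}\|.$$
By (10),
$$\tilde\omega(p,j+1)\le\frac{\tilde\omega(p+1,j)}{\lambda r(p+1)},\qquad\tilde\omega(p,j+1)\le\tfrac12\omega(p,j).$$
Multiply the recursive inequality by $\tilde\omega(p,j+1)$ and sum over $1\le j<J$. This gives
$$\big(|p-1|-\tfrac12\big)X_p\le\frac{2p+\ell}{\lambda r}X_{p+1}+e_p\quad(p\ne1),\qquad\sum_pe_p\le C_0+1,\tag{13}$$
where $e_p\ge0$ and $C_0=\sum_p(1+p)r^p\|W_{1,p}\|$.

Since $\lambda r>2$, we can sum (13) over large $p$ and absorb the terms $X_{p+1}$. Descending through the finitely many remaining $p\ge2$, we get $\sum_{p\ge2}(1+p)X_p\le C$, with $C$ independent of $K$.

The quadratic part of (7) gives $j\|W_{j,1}\|\le2(2+\ell)\|W_{j,2}\|+\|R_{j,1}\|$. Since $\omega(1,j)=\frac{j+2}{2r}\omega(2,j)$,
$$X_1\le CX_2+\sum_{j=1}^J\frac{\mu+j}{j}\,\omega(1,j)\|R_{j,1}\|.$$
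In this sum:

* the term $j=1$ is at most $\|R_{1,1}\|$;
* each fixed term with $j\ge2$ tends to zero as $\mu\to\infty$;
* by (12), the terms with $j>J_0$ total at most $C_K(1/J_0+1/\mu)$.

Choosing first $J_0$ and then $\mu(K)$ large, we bound the sum by $\|R_{1,1}\|+1$. Finally, (13) with $p=0$ bounds $X_0$. This proves (11).

For fixed $J$, the quantity $S$ is continuous in $\mu$, and $\lim_{\mu\to\infty}S\le C_0$. Take $K>\max(C_0,C_*)$. By (11) and continuity, $S\le K$ at $\mu=\mu(K)$, for every $J$.

**Step 4: pointwise bounds.** We use two elementary inequalities. First, $\binom{p+j}{j}t^p\le(1-t)^{-j-1}$ for $0\le t<1$. Second, $p^a|z|^{2p-a}\le C_{a,\eta}(q+\eta)^p$ for $\eta>0$, $2p\ge a$ and $q\le1$. With (9) and Step 3, they give
$$|\nabla^aW_j(z)|\le C(1+j)^{\mu}\,j!\,\lambda^j\Big(1-\frac{q+\eta}{r}\Big)^{-j-1}.$$
Choose the parameters so that $\rho':=r-\eta>\rho$ and $2<\lambda r<2\rho'/\rho$. Since $(\rho'-q)/(\rho-q)\ge\rho'/\rho$, we obtain (8). ∎

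## 3. Estimates for the flow

**Lemma 2.** For each $\rho<1$ and $a\ge1$, the function $w$ is defined on $|y|^2\le2\rho|\tau|$ and satisfies there
$$w\ge c>0,\qquad|w-1|\le\frac{C\langle y\rangle^2}{|\tau|},\qquad|\nabla^aw|\le\frac{C\langle y\rangle}{|\tau|}.\tag{14}$$

*Proof.* The positive root $\xi_p$ of $\xi+\xi^p=1$ satisfies $\xi_p\to1$ and $p\xi_p^p\to\infty$ as $p\to\infty$. So we can fix an integer $p$ and $\xi_*\in(\rho,\xi_p)$ with $(p-1)\xi_*^p\ge2$. For $\sigma=|\tau_0|$ large, consider the time-independent concave function
$$g=1+K/\sigma-\xi-\xi^p,\qquad\xi=\frac{|y|^2}{2\rho\sigma}.$$
If $\sigma\ge K$, then on $\{g\ge0\}$ we have $\xi\le1$, and hence $|\nabla g|^2+|\Delta g|\le C/\sigma$ with $C$ independent of $K$. Therefore
$$\mathcal F[g]\ge\frac{K-C}{\sigma}+(p-1)\xi^p-\frac{|\nabla g|^2}{2g+m|\nabla g|^2}.$$
The last fraction is at most $C/\sigma$ for $\xi\le\xi_*$, and at most $1$ everywhere. Fix $K$ so large that $\mathcal F[g]>0$ on $\{g\ge0\}$.

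The renormalized flow has outward normal speed $-H+\frac12(y,x)\cdot\nu$. On the smooth hypersurface $\Gamma=\{|x|^2=2mg\}$, this expression equals $\mathcal F[g]\big/\big|\nabla_{y,x}(|x|^2/2m-g)\big|$, which is positive.

Choose $L_0$ with $L_0^2/(2\rho)-K>(L_0^2+1)/2$. By (1), $w>g$ on $|y|=L_0$ for all $\tau\le\tau_0$. Also $g<1$ for $|y|\ge L_0$. So the compact set $\{|y|\ge L_0,\ |x|^2\le2mg\}$ lies in the interior of $\mathcal K_\tau$ as $\tau\to-\infty$.

A first contact at a time $\tau\le\tau_0$ would be a tangency with $\Gamma$ from inside $\mathcal K_\tau$. The outward speed of $\partial\mathcal K_\tau$ there would be positive, which is impossible at a first contact. Thus $w(\cdot,\tau_0)\ge g$ for $L_0^2\le|y|^2\le2\rho^2|\tau_0|$. As $\rho<1$ is arbitrary, this and (1) prove both lower bounds on $w$.

Concavity and (1) give $\sqrt w\le1+C\langle y\rangle/|\tau|$, by comparison with the tangent plane at $0$. Concavity on balls of radius $c\langle y\rangle$ then gives the gradient bound.

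For higher derivatives, undo the renormalization and scale the time in question to $t=-1$. On a backward parabolic cylinder of fixed size about $(y,-1)$, the radius $r$ is bounded above and below, and $|\nabla r|\le C\langle y\rangle/|\tau|$. Interior estimates for graphical mean curvature flow [EH] bound all derivatives of $r$. Schauder estimates for the homogeneous linear equation satisfied by $\partial_ir$ finish the proof. ∎

For $0<\kappa<1/2$, let $X=L^2(\mathbb R^k,e^{-\kappa|y|^2}dy)$. Let $X^1$ be the corresponding $H^1$ space and $X^{-1}$ its dual. Recall that $\|\langle y\rangle f\|_X\le C\|f\|_{X^1}$. Define
$$A[f]=\frac{1}{8(4\pi)^{k/2}}\int f\,(yy^\top-2I)\,e^{-|y|^2/4}dy,$$
$$\Pi f=y^\top A[f]y-2\operatorname{tr}A[f],\qquad f^\perp=f-\Pi f.$$
Because $\kappa<1/2$, the map $A$ is bounded on $X^{-1}$. Moreover $A[Lf]=0$, $A[1]=0$, and $A[y^\top Zy]=Z$ for symmetric $Z$. We write $\|f\|_{\pm1,\tau}^2=\int_{\tau-1}^\tau\|f\|_{X^{\pm1}}^2$.

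**Lemma 3.** Let $f$ be smooth, compactly supported in $y$ on bounded time intervals, and bounded in $X$. Suppose $f_\tau=Lf+g$ for $\tau\le\tau_0$. If $\psi>0$ is locally Lipschitz and $|\psi'|\le\alpha\psi$ with $\alpha<1/2$, then
$$\sup_{\tau\le\tau_0}\psi\big(\|f^\perp\|_X+\|f^\perp\|_{1,\tau}\big)\le C\psi(\tau_0)\|f(\tau_0)\|_X+C\sup_{\tau\le\tau_0}\psi\|g\|_{-1,\tau},$$
where $C=C(k,\kappa,\alpha)$.

*Proof.* For $f=e^{\kappa|y|^2/2}\phi$, integration by parts gives
$$\langle-Lf,f\rangle_X=\int|\nabla\phi|^2+\kappa(\tfrac12-\kappa)|y|^2\phi^2-(1+\tfrac k4)\phi^2.$$
So, after adding a constant, the form of $-L$ is bounded and coercive on $X^1$. Hence $L$ generates a compact analytic semigroup on $X$, and the usual energy estimate holds on unit time intervals.

The Hermite polynomials of degree $d$ are eigenfunctions with eigenvalue $1-d/2$, and polynomials are dense in $X$. The Riesz projection at any other spectral point would vanish on all polynomials, so there is no other spectrum. By the same density, the Riesz projection at $0$ is $\Pi$.

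The energy estimate gives $f(\tau)=e^Lf(\tau-1)+h(\tau)$ with $\|h(\tau)\|_X\le C\|g\|_{-1,\tau}$. Iterate this on the times $\tau_0-\mathbb N$: forward from $-\infty$ on the spectral part $\le-1/2$, and backward from $\tau_0$ on the part $\ge1/2$. Since $\alpha<1/2$, both weighted geometric series converge. The energy estimate for $f^\perp$ handles the intermediate times and the $X^1$ norm. ∎

The next lemma is the Riccati argument of [DH2, DZ], in the weights we need.

**Lemma 4.** For $\rho<1$ and $\eta>0$, on $|y|^2\le2\rho|\tau|$ we have
$$|w-w_*|+|\nabla(w-w_*)|\le C|\tau|^{-5/4}e^{\eta|y|^2}.\tag{15}$$

*Proof.* Let $f=\zeta(w-1)$, where $\zeta$ is a cutoff function of $|y|^2/(2|\tau|)$ that equals $1$ near $[0,\rho]$ and is supported in $[0,1)$. Fix any $\kappa\in(0,1/2)$. All cutoff errors are exponentially small in $X$. By (14),
$$\mathcal N[w]=\tfrac12|\nabla w|^2+O(\langle y\rangle^4|\tau|^{-3})=O(\langle y\rangle^2\tau^{-2}).$$
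Lemma 3 with $\psi=\tau^2$ gives $\|f^\perp\|_X=O(\tau^{-2})$.

Put $A=A[f]$. Then $|\nabla f|^2=4|Ay|^2+\nabla f^\perp\cdot(\nabla f+2Ay)$. Apply $A[\cdot]$ to the equation for $f$, integrate by parts in the term containing $\nabla f^\perp$, and use (14). This gives
$$A'=-2A^2+O(|\tau|^{-3}).$$
Set $Y=2\tau A$ and $\sigma=\log|\tau|$. Then $dY/d\sigma=Y-Y^2+O(e^{-\sigma})$. By (1), (14) and dominated convergence, $Y\to P$.

The ordered eigenvalues of $Y$ are Lipschitz and satisfy $\lambda'=\lambda-\lambda^2+O(e^{-\sigma})$ almost everywhere. If $\lambda\to1$, integrating forward gives $\lambda-1=O(e^{-\sigma/2})$. If $\lambda\to0$, integrating from infinity gives $\lambda=O(e^{-\sigma})$. Therefore $dY/d\sigma=O(e^{-\sigma/2})$, and $Y=P+O(|\tau|^{-1/2})$.

It follows that $\|\zeta(w-w_*)\|_X=O(|\tau|^{-3/2})$. On unit balls, apply $\|F\|_{C^1}\le C\|F\|_{L^2}^{1/2}\|F\|_{C^{2k+4}}^{1/2}$ to $F=w-w_*$ and use (14). Taking $\kappa$ small gives (15). ∎

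## 4. Proof of Theorem A

Given $\rho<1$, fix $\delta>0$ with $1-7\delta>\rho$. Put
$$\Omega_i=\{|y|^2\le2(1-i\delta)s\},\qquad\kappa=\frac{1-\delta}2,\qquad\alpha=\frac{1-5\delta}2,\qquad\alpha'=\frac{1-6\delta}2.$$

**Step 1: an approximate solution.** For now, let $B$ be arbitrary. On $\Omega_2$, set
$$n=\tfrac12(1-\delta-|z|^2)s\ \ge\ \delta s/2.$$
Applying (8) with $1-\delta/2$ in place of $\rho$, and using Stirling's formula, we get
$$|\nabla^aW_j(z)|\,s^{-j}\le C_a\Big(\frac{j}{en}\Big)^j\qquad(j\ge1).\tag{16}$$
Let $\chi$ be a smooth cutoff, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
$$U=U_B=\sum_j\chi(j-n)W_j(z)s^{-j}.$$
We claim that on $\Omega_2$
$$|U_\tau-\mathcal F[U]|\le Ce^{-(1-\delta)n}\le Ce^{-(1-2\delta)s/2+|y|^2/4}.\tag{17}$$

Fix a point, let $N=\lfloor n\rfloor$ at that point, and put $S_N=\sum_{j\le N}W_j\varepsilon^j$. Near the point, $U-S_N$ involves only indices with $|j-N|\le1$. So by (16), this difference and its derivatives are $O(s^Ce^{-n})$ at the point. It therefore suffices to estimate $\mathcal G(S_N)$.

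Keep $z$ fixed, and let $\varepsilon$ range over the complex disc $|\varepsilon|\le e^{1-\delta}/s$. For $1\le j\le N$, (16) gives
$$|\nabla^aW_j|\,|\varepsilon|^j\le Cje^{-\delta j}/n.$$
Thus $S_N-W_0$, its $z$-derivatives, and $\varepsilon\partial_\varepsilon S_N$ are $O(1/s)$ on this disc. Since $W_0\ge2\delta$, the function $\mathcal G(S_N)$ is holomorphic in $\varepsilon$ and uniformly bounded there. By (7), it vanishes to order $N+1$ at $\varepsilon=0$. The Schwarz lemma bounds its value at $\varepsilon=1/s$ by $Ce^{-(1-\delta)(N+1)}$. This proves (17).

For each fixed $N$, (16) also gives
$$U=\sum_{j\le N}W_js^{-j}+O(s^{-N-1})\quad\text{on }\Omega_2,\tag{18}$$
and the same holds for $y$-derivatives. Since the $W_j$ are even, (2) and (18) show that $U$ satisfies (14) and (15). They also show that
$$U_B-U_0=\frac{y^\top By}{2s^2}+\frac{\text{const}}{s^2}+O(\langle y\rangle^2s^{-3}).\tag{19}$$

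**Step 2: the difference equation.** Let $\zeta$ be a cutoff function of $|y|^2/s$, equal to $1$ on $\Omega_3$ and supported in $\Omega_2$. Put $v=\zeta(w-U)$. Linearizing $\mathcal N$ along the segment from $U$ to $w$ gives
$$v_\tau=Lv-\mathcal Pv+g,\qquad\mathcal P=a_{ij}\partial_i\partial_j+b\cdot\nabla+c.\tag{20}$$
By (14) and (15), on $\Omega_2$ and for every $\eta>0$,
$$|a|+|\nabla a|+|c|\le\frac{C\langle y\rangle^2}{\tau^2},\qquad|b|\le\frac{C\langle y\rangle}{|\tau|},\qquad\Big|b+\frac{Py}{|\tau|}\Big|\le\frac{Ce^{\eta|y|^2}}{|\tau|^{5/4}}.\tag{21}$$
For the last bound we used $b=\frac12\nabla(w+U)+O(\langle y\rangle^3\tau^{-2})$.

The cutoff terms in $g$ are bounded and supported in $\Omega_2\setminus\Omega_3$. Together with (17), this gives
$$|g|\le Ce^{-(1-3\delta)s/2+|y|^2/4}\,\mathbf 1_{\Omega_2},\qquad\|g\|_X\le Cs^{k/4}e^{-(1-4\delta)s/2}\le Ce^{-\alpha|\tau|}.\tag{22}$$

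Let $Z=A[v]$. By (15), $\|v\|_{X^1}+|Z|=O(|\tau|^{-5/4})$. By (21) and integration by parts,
$$\|\mathcal Pv\|_{X^{-1}}\le C|\tau|^{-1}\|v\|_{X^1}.$$
Let $\psi$ be a weight with $|\psi'|\le\alpha\psi$. Apply Lemma 3 with the bounded weight $\min(\psi,T)$, absorb the term containing $v^\perp$, and let $T\to\infty$. For all sufficiently negative $\tau_0$ we obtain
$$\sup_{\tau\le\tau_0}\psi\|v^\perp\|_{1,\tau}\le C\psi(\tau_0)+C\sup_{\tau\le\tau_0}\frac{\psi|Z|}{|\tau|},\tag{23}$$
with $C$ independent of $\psi$ and $\tau_0$.

Next apply $A[\cdot]$ to (20). Use (21) with $2\eta<\frac12-\kappa$, integrate the second-order term by parts once, and note that $A[Py\cdot\nabla\Pi v]=PZ+ZP$. This gives
$$Z'=\frac{PZ+ZP}{|\tau|}+\mathcal E,\qquad|\mathcal E|\le C\Big(\frac{\|v^\perp\|_{X^1}}{|\tau|}+\frac{|Z|}{|\tau|^{5/4}}+e^{-\alpha|\tau|}\Big).\tag{24}$$
The map $Z\mapsto PZ+ZP$ has eigenvalues in $\{0,1,2\}$. Let $Z_i$ and $\mathcal E_i$ be the corresponding components, so that $Z_2=PZP$. Then
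$$(|\tau|^iZ_i)'=|\tau|^i\mathcal E_i.\tag{25}$$

**Step 3: choice of $B$.** Start with $B=0$, and suppose $Z=O(|\tau|^{-\theta})$ for some $\theta>1$. By (23) with $\psi=|\tau|^{\theta+1}$ and by (24),
$$\int_{\tau-1}^\tau|\mathcal E|=O(|\tau|^{-\theta-5/4}).$$
Integrating (25) from $-\infty$ gives $Z_0,Z_1=O(|\tau|^{-\theta-1/4})$. If $\theta<7/4$, integrating from $\tau_0$ gives the same bound for $Z_2$. If $\theta>7/4$, then $\tau^2Z_2$ converges.

Apply this successively with $\theta=\frac98,\frac{11}8,\frac{13}8,\frac{15}8$. We find that $\tau^2Z\to Z_\infty$, where $Z_\infty=PZ_\infty P$.

Now take $B=2Z_\infty$ and redefine $v$ and $Z$ accordingly. By (19), $\tau^2Z\to0$.

**Step 4: exponential decay.** All three equations (25) can now be integrated from $-\infty$, which gives
$$\tau^2|Z(\tau)|\le C\int_{-\infty}^\tau\sigma^2|\mathcal E(\sigma)|\,d\sigma.$$
Let $\psi=\tau^2\min(e^{\alpha'|\tau|},T)$ and $\Theta=\sup_{\tau\le\tau_0}\psi|Z|<\infty$. Since $\psi/\tau^2$ is nonincreasing in $\tau$, we have $\Theta\le C\int_{-\infty}^{\tau_0}\psi|\mathcal E|$.

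By (23) with the weight $|\tau|\psi$,
$$\psi\|v^\perp\|_{1,\tau}\le\frac{C(\tau_0)+C\Theta}{|\tau|}.$$
Hence (24) yields
$$\Theta\le C(\tau_0)+C|\tau_0|^{-1/4}\Theta,$$
with constants independent of $T$. Fix $\tau_0$ sufficiently negative to absorb the last term, and let $T\to\infty$. We conclude that $\|v\|_{1,\tau}\le Ce^{-\alpha'|\tau|}$.

Apply the local parabolic $L^2$-to-$L^\infty$ estimate to (20) on cylinders of radius $1/|\tau|$, a scale on which the rescaled coefficients are bounded. This loses only a power of $|\tau|$. Using (22) and $\kappa<1/2$, we obtain on $\Omega_4$
$$|w-U|\le Ce^{-(1-7\delta)|\tau|/2+|y|^2/4}.\tag{26}$$

**Step 5: conclusion.** The region $|y|^2\le2\rho|\tau|$ lies in $\Omega_4$, and $\Lambda\le n-1$ there. By (16), the terms of $U$ with $j>\Lambda$ total at most $C\sum_{j>\Lambda}e^{-j}\le Ce^{-\Lambda}$. So (26) proves (3).

The right side of (26) is exponentially small uniformly on this region, so (18) proves (4). Finally, (3) and (16) determine $W_1$ near $z=0$, so $B$ is unique.

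**Step 6: optimality.** Let $y_0\in\operatorname{ran}P$ be a unit vector. The translated flow $M_t-(y_0,0)$ has profile
$$\tilde w(y,\tau)=w(y+e^{-|\tau|/2}y_0,\tau).$$
By (4) and (14), it has the same $P$ and $B$. By (1),
$$\tilde w(y_0,\tau)-w(y_0,\tau)=-(1+o(1))\,|\tau|^{-1}e^{-|\tau|/2}.$$
Thus no function is within $O(e^{-\rho|\tau|/2})$ of both profiles if $\rho>1$. ∎

## 5. Proof of Theorem B

Let $\ell=k$, $b(\vartheta)=\vartheta^\top B\vartheta$, and $0<h\le1/10$.

**The cap of the flow.** By (4), $\sqrt w\to\sqrt{1-|z|^2}$ locally uniformly on $\{|z|<1\}$. Concavity then forces $|z|\le1+o(1)$ on $\mathcal K_\tau$. By convexity, the cap $\partial\mathcal K_\tau\cap\{|x|^2\le2mh\}$ is a smooth radial graph
$$\tfrac12|y|^2=G(x,\vartheta,\tau),\qquad\vartheta=y/|y|,$$
and
$$(1-h-o(1))|\tau|\le G\le(1+o(1))|\tau|.\tag{27}$$
Solving $w=h$ using (4) with $N=1$, we find that on the boundary $|x|^2=2mh$
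$$G=(1-h)(s+b+\log h)+k+o(1).\tag{28}$$

**Barriers.** Let $S=S(\tau)$ be large, with $|S'|\le2$, and let $K\in\mathbb R$. Define
$$\lambda=1+\frac KS,\qquad\xi=\sqrt{S/2}\,|x|,\qquad\beta_\lambda(\xi)=\frac{\beta(\lambda\xi)}{\lambda},\qquad\phi(\xi)=\frac{\xi^2\log(1+\xi^2)}{2m},$$
$$f=\beta_\lambda+\phi/S,\qquad\Phi=\tfrac12|y|^2-b(y/|y|)+2f(\xi)-S.$$
Consider the cap $\{\Phi=0,\ |x|^2\le2mh\}$, on which $\xi^2\le mhS$. Its outward speed exceeds the speed prescribed by the renormalized flow by $\mathcal Q/|\nabla\Phi|$, where
$$\mathcal Q=\Delta\Phi-\frac{\nabla^2\Phi(\nabla\Phi,\nabla\Phi)}{|\nabla\Phi|^2}-\tfrac12(y,x)\cdot\nabla\Phi-\Phi_\tau.$$

We claim that $\mathcal Q=K+O(1)$. In this computation, the implied constants are independent of $K$ and $h$ once $S$ is large in terms of $K$.

The Hessian of $\Phi$ is block diagonal, its $y$-block is bounded, and $\Phi_\tau=O(1)$. On the cap,
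$$|\nabla_y\Phi|^2=2S\mu,\qquad\mu=1+O\Big(\frac{1+\xi^2}{S}\Big),\qquad\tfrac12\le\mu\le2.$$
Also $|\nabla_x\Phi|^2=2Sf'^2$ and $\frac12(y,x)\cdot\nabla\Phi=S-2f+\xi f'+b$. Therefore
$$\mathcal Q=S\Big(\frac{f''}{1+f'^2/\mu}+\frac{mf'}{\xi}-1\Big)+2f-\xi f'+O(1).$$

The bowl equation and its asymptotics show that $\beta_\lambda''$ is bounded and that $1+\beta_\lambda'^2$ is comparable to $1+\xi^2$. Moreover $|\phi'|/\xi+|\phi''|\le C\log(2+\xi)$. Hence
$$\frac{f''}{1+f'^2/\mu}=\frac{\beta_\lambda''}{1+\beta_\lambda'^2}+O(1/S)=\lambda-\frac{m\beta_\lambda'}{\xi}+O(1/S).$$
Finally,
$$m\phi'/\xi=\log(1+\xi^2)+O(1),\qquad2f-\xi f'=-\log(1+\xi^2)+O(1).$$
The logarithms cancel, which proves the claim.

Fix $K_0$ large, independently of $h$. Then $K=K_0$ gives a strict outer barrier and $K=-K_0$ a strict inner barrier. Write them as $\frac12|y|^2=G^\pm:=S+b-2f$.

**Comparison.** On $|x|^2=2mh$ we have $\xi^2=mhS$, and so
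$$G^\pm=(1-h)\big(S+\log(mhS)\big)+b\mp K_0h-2c_m+o(1).$$
Subtracting (28) gives
$$G^\pm-G=(1-h)(S+\log S-s-c_*)+h(b\mp K_0-2c_m-k)+o(1).\tag{29}$$

Let $S_0=s-\log s+c_*$, so that $S_0+\log S_0=s+c_*+o(1)$. Given $\tau_0$, define $G^\pm$ for $\tau\le\tau_0$ using
$$S^\pm(\tau)=S_0(\tau)\pm\Big(C_1h+\frac{\tau_0-\tau}{2}\Big).$$
Choose $C_1$ large, independently of $h$, and take $\tau_0$ sufficiently negative in terms of $h$. Then $S^\pm\ge|\tau|/3$ and $|(S^\pm)'|\le2$. By (29), $G^-<G<G^+$ on the boundary for all $\tau\le\tau_0$.

As $\tau\to-\infty$, we have $G^-\le(\frac12+o(1))|\tau|$ and $G^+\ge(\frac32(1-h)-o(1))|\tau|$. By (27), the same ordering therefore holds on the whole cap at sufficiently early times. The comparison principle preserves it up to $\tau_0$.

At $x=0$ and $\tau=\tau_0$, this says
$$|G(0,\vartheta,\tau_0)-S_0(\tau_0)-b(\vartheta)|\le C_1h.$$
Since $h$ is arbitrary,
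$$G(0,\vartheta,\tau)=|\tau|+(\gamma-1)\log|\tau|+b(\vartheta)+c_*+o(1).$$
Here $G(0,\vartheta,\tau)=d(\vartheta,t)^2/(2|t|)$, $|\tau|=\log|t|$, and $\gamma-1=k+3-m$. This proves Theorem B. ∎

## References

[A] S. Angenent, *Formal asymptotic expansions for symmetric ancient ovals in mean curvature flow*, Netw. Heterog. Media 8 (2013).

[ADS1] S. Angenent, P. Daskalopoulos, N. Sesum, *Unique asymptotics of ancient convex mean curvature flow solutions*, J. Differential Geom. 111 (2019).

[ADS2] S. Angenent, P. Daskalopoulos, N. Sesum, *Uniqueness of two-convex closed ancient solutions to the mean curvature flow*, Ann. of Math. 192 (2020).

[BL1] R. Bamler, Y. Lai, *The PDE-ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.

[BL2] R. Bamler, Y. Lai, *Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture*, arXiv:2512.24524.

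[CH] K. Choi, R. Haslhofer, *Ancient cylindrical flows with fast or slow convergence*, arXiv:2608.30787.

[CRSS] M. Canalis-Durand, J.-P. Ramis, R. Schäfke, Y. Sibuya, *Gevrey solutions of singularly perturbed differential equations*, J. Reine Angew. Math. 518 (2000).

[CSS] J. Clutterbuck, O. Schnürer, F. Schulze, *Stability of translating solutions to mean curvature flow*, Calc. Var. Partial Differential Equations 29 (2007).

[DH1] W. Du, R. Haslhofer, *Hearing the shape of ancient noncollapsed flows in $\mathbb R^4$*, Comm. Pure Appl. Math. 77 (2024).

[DH2] W. Du, R. Haslhofer, *A nonexistence result for rotating mean curvature flows in $\mathbb R^4$*, J. Reine Angew. Math. 802 (2023).

[DZ] W. Du, J. Zhu, *Spectral quantization for ancient asymptotically cylindrical flows*, arXiv:2211.02595.

[EH] K. Ecker, G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991).

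[FZ] C. Fermanian Kammerer, H. Zaag, *Boundedness up to blow-up of the difference between two solutions to a semilinear heat equation*, Nonlinearity 13 (2000).
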